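\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title[Order-preserving braids and positive zeros]{Order-preserving braids and positive zeros of the Burau polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a braid preserves a bi-order of the free group if each real irreducible factor of the characteristic polynomial of its Burau matrix has a zero with positive coordinates. This is a case of a multivariable criterion for free group automorphisms, and it strengthens a theorem of Johnson and Le, in which all the Burau eigenvalues must be positive Puiseux series. On three strands we show that our condition is also necessary, which completes the classification of order-preserving 3-braids. For every $n\geq 3$ we exhibit an order-preserving $n$-braid whose permutation is an $n$-cycle, and we show that a long random $n$-braid is order-preserving with probability tending to one. These results answer a question of Johnson and Le. We also give counterexamples to their conjectured obstruction.
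\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-order} on a group $G$ is a total order that is unchanged by multiplication on either side. An automorphism $\varphi$ of $G$ is \emph{order-preserving} if it leaves some bi-order invariant, or equivalently if the mapping torus $G\rtimes_\varphi\Z$ is bi-orderable. Inner automorphisms preserve every bi-order, so this property depends only on the conjugacy class of $\varphi$ in $\Out(G)$. A braid $\beta\in B_n$ is called order-preserving when its Artin action on the free group of rank $n$ is. As Kin and Rolfsen observed \cite[Proposition 4.1]{KR18}, this means that the link formed by the closure of $\beta$ and the braid axis has a bi-orderable group.

\begin{quest}\label{q:main}
Which braids, and more generally which automorphisms of free groups, are order-preserving?
\end{quest}

Perron and Rolfsen showed that an automorphism of a finitely generated free group is order-preserving if all of its eigenvalues on the abelianization are real and positive \cite[Theorem 2.6]{PR03}. Clay and Rolfsen showed that at least one positive eigenvalue is needed \cite{CR12}. Kin and Rolfsen settled Question~\ref{q:main} for periodic braids \cite[Theorem 4.10]{KR18}. Cai, Clay and Rolfsen found a sufficient condition for braids whose permutation has a fixed point \cite{CCR24}. Johnson, Scherich and Turner gave a procedure that halts precisely on the braids that are not order-preserving, and proved that the 3-braids $\sigma_1\sigma_2^{2m+1}$ are among these \cite{JST24}.

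The result closest to ours is the main theorem of Johnson and Le. Let $\rho\colon B_n\to\GL_{n-1}(\Z[t^{\pm1}])$ be the reduced Burau representation. Let $\E$ be the field of real Puiseux series in $t$, ordered by the sign of the lowest coefficient.

\begin{thm}[\cite{JL25}]\label{thm:JL}
A braid $\beta$ is order-preserving provided that every eigenvalue of $\rho(\beta)$ is a positive element of $\E$.
\end{thm}

Our main theorem asks for only one positive eigenvalue from each irreducible factor of the \emph{Burau polynomial}
\[
P_\beta(t,\lambda)=\det(\lambda I-\rho(\beta)).
\]
Moreover, this eigenvalue may occur at any positive value of $t$, and the value may depend on the factor. The most general form of the hypothesis is as follows.

\begin{defi}
A real Laurent polynomial in several variables is \emph{positive} if it is nonzero and has no negative coefficient. It is \emph{admissible} if it is coprime to every positive polynomial. A \emph{positive zero} of a polynomial is a zero whose coordinates are positive real numbers.
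\end{defi}

Factors are always taken in the ring of Laurent polynomials with \emph{real} coefficients. A divisor of a positive polynomial has no positive zero. Hence a polynomial is admissible if each of its irreducible factors has a positive zero.

Let $F$ be free on $x_1,\dots,x_n$, let $\varphi\in\Aut(F)$, and let $\mu\colon F\to\Z^r$ be an epimorphism with $\mu\circ\varphi=\mu$, where $r\geq0$. Applying $\mu$ to the Fox derivatives $\partial\varphi(x_j)/\partial x_i$ gives an $n\times n$ matrix $J$ over $\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. Put $\chi_{\varphi,\mu}=\det(\lambda I-J)$.

\begin{thm}\label{thm:main}
If $\chi_{\varphi,\mu}$ is admissible, then $\varphi$ is order-preserving. In particular, a braid $\beta$ is order-preserving if $P_\beta$ is admissible, and this is the case if every irreducible factor of $P_\beta$ has a positive zero.
\end{thm}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:JL}, the criterion of Perron and Rolfsen, and the finite rank case of the criterion of Cai, Clay and Rolfsen; see Remark~\ref{rem:compare}. Up to normalization, $P_\beta$ is the two-variable Alexander polynomial of the closed braid together with its axis \cite{Mor99}.

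For 3-braids the new condition is necessary as well. Johnson and Le treated the words in $\sigma_1$ and $\sigma_2^{-1}$ in which each letter occurs an even number of times, and they record the general classification as an open problem. The next theorem solves it. We write $\Delta=\sigma_1\sigma_2\sigma_1$.

\begin{thm}\label{thm:three}
A braid $\beta\in B_3$ is order-preserving if and only if every irreducible factor of $P_\beta$ has a positive zero. Explicitly, let $e$ be the exponent sum of $\beta$ and let $T(t)=\tr\rho(\beta)$.
\begin{enumerate}
\item If $\beta$ is pure, then it is order-preserving.
\item If the permutation of $\beta$ is a transposition, then $\beta$ is order-preserving if and only if it is not conjugate to a braid $\sigma_1^k\Delta^{2j}$. This is equivalent to $T(-1)\neq\pm2$.
\item If the permutation of $\beta$ is a 3-cycle, then $\beta$ is order-preserving if and only if $T(\tau)\geq2\tau^{e/2}$ for some real $\tau>0$.
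\end{enumerate}
\end{thm}

Part (1) is known \cite[Proposition 4.6]{KR18}. By Sturm's theorem, the inequality in (3) can be tested, so there is an algorithm that decides whether a 3-braid is order-preserving.

Kin and Rolfsen asked whether the permutation of an order-preserving $n$-braid can be an $n$-cycle. Johnson and Le found examples for $n=3,5,7,9$. They showed that Theorem~\ref{thm:JL} cannot produce one for even $n$, and asked whether one exists \cite[\S6]{JL25}. For $n=2$ there is none, since odd powers of $\sigma_1$ are not order-preserving. All larger values of $n$ occur.

\begin{thm}\label{thm:cycle}
For every $n\geq3$, the braid $\sigma_1^3\sigma_2^3\sigma_3\cdots\sigma_{n-1}\in B_n$ is order-preserving.
\end{thm}

In fact, Theorem~\ref{thm:main} applies to almost all braids.

\begin{thm}\label{thm:random}
Let $n\geq3$, and let $\nu$ be a symmetric probability measure on $B_n$ whose support is a finite generating set. Let $w_L$ be a product of $L$ independent braids with law $\nu$. Then the probability that $w_L$ is order-preserving tends to $1$ as $L\to\infty$.
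\end{thm}

Johnson and Le also conjectured that the Burau matrix of an order-preserving braid always has a positive eigenvalue in $\E$ \cite[\S6]{JL25}. We will see that this fails, even when the permutation is a full cycle.

\subsection{Organization of the article}
Section~\ref{sec:examples} presents two examples that suggest the method, and Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:main}, \ref{thm:three} and~\ref{thm:cycle} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:random} in Section~\ref{sec:random}. Section~\ref{sec:final} discusses the conjecture and the limits of the criterion.

\section{Motivating examples}\label{sec:examples}

Let $K$ be the kernel of the exponent sum $F\to\Z$, where $F$ has rank three. The space $V=H_1(K;\R)$ is a free module of rank two over $\R[t^{\pm1}]$, on which braids act through $\rho$. In \cite{JL25}, the scalars are extended to $\E$ and $\rho(\beta)$ is put in triangular form. We look instead for an order on the real vector space $V$ itself that is invariant under $t$ and $\rho(\beta)$. We will show that any such order gives a $\beta$-invariant bi-order of $F$.

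\subsection{The half twist}
We have
\[
\rho(\Delta)=\begin{pmatrix}0&-t\\-t^2&0\end{pmatrix},\qquad P_\Delta=\lambda^2-t^3.
\]
One eigenvalue is $-t^{3/2}$, so Theorem~\ref{thm:JL} does not apply, although $\Delta$ is known to be order-preserving \cite{KR18}. However, $V$ can be identified with $\R[z^{\pm1}]$ in such a way that $t$ acts as $z^2$ and $\rho(\Delta)$ acts as $z^3$. The sign of the lowest coefficient is then an invariant order. The negative eigenvalue does no harm, because it has no eigenvector in $V$.

\subsection{The braid $(\sigma_1\sigma_2^{-1})^5$}\label{subsec:five}
Let $\gamma=\sigma_1\sigma_2^{-1}$. The matrix $\rho(\gamma)$ has determinant $1$ and trace $1-t-t^{-1}$. This trace is less than $-2$ in $\E$, so both eigenvalues of $\rho(\gamma^m)$ are negative in $\E$ for every odd $m$.

Now choose a real $\tau>1$ with $1-\tau-\tau^{-1}=2\cos(4\pi/5)$. At $t=\tau$, the matrix $\rho(\gamma^5)$ becomes the identity. Write a nonzero $w\in V$ as $(t-\tau)^kw'$ with $w'(\tau)\neq0$, and give $w$ the lexicographic sign of $w'(\tau)\in\R^2$. This order is invariant under $t$ and $\rho(\gamma^5)$.

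\section{Preliminaries}\label{sec:prelim}

\subsection{Ordered real vector spaces}
An \emph{order} on a real vector space $V$ is a subset $V^+$, closed under sums and positive scalar multiples, with $V=V^+\sqcup\{0\}\sqcup-V^+$. In finite dimensions every order is lexicographic \cite{HW52}. We use this to order tensor products without reference to a basis. For orders defined by an ordered basis, the next two results are in \cite{CCR24}.

\begin{lem}\label{lem:tensor}
Let $V$ and $W$ be ordered real vector spaces. There is an order on $V\otimes_\R W$ that is invariant under $f\otimes g$ whenever the linear automorphisms $f$ and $g$ preserve the orders of $V$ and $W$.
\end{lem}

\begin{proof}
Let $U\neq0$ be a finite-dimensional subspace of $V$. The convex set $U\cap V^+$ misses $0$, so some nonzero functional $\ell_U$ on $U$ is nonnegative on it. Then
\[
\{\ell_U>0\}\subset U\cap V^+\subset\{\ell_U\geq0\},
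\]
which determines $\ell_U$ up to a positive factor.

For $0\neq z\in V\otimes W$, let $U(z)$ be the smallest subspace of $V$ with $z\in U(z)\otimes W$. It is finite-dimensional, and by minimality the vector $(\ell_{U(z)}\otimes1)(z)\in W$ is nonzero. Give $z$ the sign of this vector. The definition depends only on the two orders, so it is invariant under the maps $f\otimes g$. It respects positive multiples, and exactly one of $z$ and $-z$ is positive.

It remains to check closure under sums, and it suffices to do so in $U\otimes W$ with $\dim U=k<\infty$. Put $U_k=U$ and $U_{i-1}=\ker\ell_{U_i}$, and choose $u_i\in U_i$ with $\ell_{U_i}(u_i)=1$. Suppose that $z=\sum_{i\leq j}u_i\otimes w_i$ with $w_j\neq0$. Then $U(z)$ lies in $U_j$ but not in $U_{j-1}$, so we may take $\ell_{U(z)}$ to be the restriction of $\ell_{U_j}$. Thus $z$ has the sign of $w_j$. Our signs are therefore those of the lexicographic order on $U\otimes W\cong W^k$.
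\end{proof}

The passage from tensor powers to the group is the method of Perron and Rolfsen \cite{PR03}.

\begin{prop}\label{prop:free}
Let $K$ be a free group of any rank, and fix an order on $V=H_1(K;\R)$. There is a bi-order on $K$ that is invariant under every automorphism of $K$ whose action on $V$ preserves the given order.
\end{prop}

\begin{proof}
Let $K=K_1\supset K_2\supset\cdots$ be the lower central series. Its intersection is trivial, and there are $\Aut(K)$-equivariant embeddings $K_m/K_{m+1}\to V^{\otimes m}$; see \cite{Fox53} and \cite[Lemma 3.1]{CCR24}. Order the spaces $V^{\otimes m}$ inductively by Lemma~\ref{lem:tensor}, and give $g\in K_m\setminus K_{m+1}$ the sign of its image in $V^{\otimes m}$. The positive elements are closed under products, and they are closed under conjugation because the series is central. The resulting bi-order has the required invariance, by equivariance of the embeddings.
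\end{proof}

\subsection{Modules over Laurent polynomial rings}
The next lemma is a classical type of extension argument; compare \cite{Fuc63,Rib70}.

\begin{lem}\label{lem:cone}
Let $M$ be a module over a real Laurent polynomial ring. If no positive polynomial annihilates a nonzero element of $M$, then the real vector space $M$ has an order invariant under all monomials.
\end{lem}

\begin{proof}
The set $S$ of positive polynomials is closed under sums and products. Call a possibly empty set $C\subset M\setminus\{0\}$ a cone if $C+C\subset C$ and $SC\subset C$. By Zorn's lemma there is a maximal cone $C$. The set $\{w: sw\in C\text{ for some }s\in S\}$ is a cone containing $C$, so it equals $C$.

Let $w\notin C$ be nonzero. The set $C\cup Sw\cup(C+Sw)$ is closed under sums and under $S$, and is larger than $C$. Hence it contains $0$. Since $0\notin Sw$ by hypothesis, we get $s(-w)\in C$ for some $s\in S$, and so $-w\in C$. Finally, $S$ contains the positive constants and all monomials, so $C$ is an invariant order.
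\end{proof}

\subsection{Convex subgroups}\label{subsec:convex}
We recall some standard facts about a bi-ordered group; see \cite[Chapter IV]{Fuc63}. Its convex subgroups form a chain under inclusion. Let $C(h)$ be the smallest convex subgroup containing $h$, and write $g\ll h$ if $C(g)\subsetneq C(h)$. If $g\ll h$, then $gh$ and $hg$ have the sign of $h$, and $C(gh)=C(hg)=C(h)$.

For $h\neq1$, H\"older's theorem gives a nondecreasing homomorphism $\ell\colon C(h)\to\R$ with $\ell(h)\neq0$, unique up to a positive factor. Consequently, an automorphism that preserves the bi-order and the subgroup $C(h)$ multiplies $\ell$ by a positive real number.

\subsection{Braids and the Burau representation}\label{subsec:burau}
Our conventions agree with \cite{JL25}; see \cite{KT08} for background. The group $B_n$ acts on $F$ on the left. The generator $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$ and $x_{i+1}$ to $x_i$, and fixes the other $x_j$. Let $\mu\colon F\to\Z$ be the exponent sum and let $K=\ker\mu$. With $t$ acting as conjugation by $x_1$, the $\R[t^{\pm1}]$-module $H_1(K;\R)$ is free on the classes $v_i=[x_ix_{i+1}^{-1}]$, $1\leq i\leq n-1$. The induced action is
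\begin{equation}\label{eq:burau}
\rho(\sigma_i)=I-v_i\otimes f_i,\qquad f_i(v_{i-1})=-t,\quad f_i(v_i)=1+t,\quad f_i(v_{i+1})=-1,
\end{equation}
where the functional $f_i$ vanishes on the remaining $v_j$, and $v\otimes f$ is the map $w\mapsto f(w)v$. We write $\rho_\tau$ for the specialization at $t=\tau$.

If $\beta$ has exponent sum $e$, then $\det\rho(\beta)=(-t)^e$. The matrix $J$ of the introduction is here the unreduced Burau matrix, so $\chi_{\beta,\mu}=(\lambda-1)P_\beta$. At $t=1$ this is the characteristic polynomial of the permutation matrix of $\beta$.

\begin{lem}\label{lem:factors}
Up to a unit, each nonunit factor of $P_\beta$ is a monic polynomial of positive degree in $\lambda$ over $\R[t^{\pm1}]$, with constant term of the form $\pm t^j$.
\end{lem}

\begin{proof}
The highest and lowest coefficients of $P_\beta$ in $\lambda$ are units, so the same is true of any factor. We may thus normalize a factor to be monic with constant term $ct^j$. At $t=1$ its roots are roots of unity, so $c=\pm1$.
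\end{proof}

\section{Order-preserving braids via positive zeros}\label{sec:main}

\subsection{Proof of the main theorem}
We first prove a version stated in terms of the module. As in \cite{CCR24,JL25}, the bi-order is assembled from orders on the kernel and the image of $\mu$.

Let $G$ be a group, let $\mu\colon G\to\Z^r$ be an epimorphism with kernel $K$, and let $\varphi\in\Aut(G)$ satisfy $\mu\circ\varphi=\mu$. Conjugation makes $H_1(K;\R)$ a module over $\Lambda=\R[t_1^{\pm1},\dots,t_r^{\pm1}]$, and $\varphi$ acts $\Lambda$-linearly. Letting $\lambda$ act as $\varphi$, we obtain a $\Lambda[\lambda^{\pm1}]$-module.

\begin{thm}\label{thm:module}
Suppose that $K$ is free and that no positive polynomial in $\Lambda[\lambda^{\pm1}]$ annihilates a nonzero element of $H_1(K;\R)$. Then $\varphi$ preserves a bi-order of $G$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cone} and Proposition~\ref{prop:free}, $K$ has a bi-order invariant under $\varphi$ and under conjugation by $G$. Fix any bi-order on $\Z^r$. Declare $g\in G$ positive if $\mu(g)>0$, or if $g$ is a positive element of $K$. This defines a $\varphi$-invariant bi-order of $G$.
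\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\ker\mu$. The cover of the rose corresponding to $K$ is a graph, so $H_1(K;\R)$ embeds in its module $\Lambda^n$ of cellular 1-chains. This embedding sends $[w]$ to the column with entries $\mu(\partial w/\partial x_i)$. By the chain rule \cite{Fox53}, $J$ is invertible and restricts to the action of $\varphi$ on $H_1(K;\R)$. By the Cayley--Hamilton theorem, $\chi=\chi_{\varphi,\mu}$ annihilates $H_1(K;\R)$.

Suppose that $sw=0$, where $s$ is positive and $w\in H_1(K;\R)$. The polynomials $s$ and $\chi$ are coprime in the unique factorization domain $\Lambda[\lambda^{\pm1}]$. They remain coprime in its localization $\operatorname{Frac}(\Lambda)[\lambda^{\pm1}]$, which is a principal ideal domain. Clearing denominators in a B\'ezout identity shows that the ideal $(s,\chi)$ contains a nonzero element of $\Lambda$. This element annihilates $w\in\Lambda^n$, so $w=0$. Theorem~\ref{thm:module} now applies.

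For a braid, $\chi=(\lambda-1)P_\beta$, and the factor $\lambda-1$ has a positive zero. Hence $\chi$ is admissible whenever $P_\beta$ is.
\end{proof}

\begin{remark}\label{rem:compare}
The earlier criteria are recovered as follows.
\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{thm:JL}, each irreducible factor of $P_\beta$ vanishes at a point $(t,\lambda_i)\in\E^2$ with positive coordinates, by Lemma~\ref{lem:factors}. No positive polynomial vanishes there, so $P_\beta$ is admissible.
\item For $r=0$, the matrix $J$ is the action on the abelianization of $F$. This gives \cite[Theorem 2.6]{PR03}.
\item In \cite{CCR24} one has $\varphi(x_i)=w_ix_{\pi(i)}w_i^{-1}$, where the permutation $\pi$ fixes an index $i_0$, and $\mu$ is the exponent sum of $x_{i_0}$. For each other cycle $O$ of $\pi$, the integer $h_O=\sum_{i\in O}\mu(w_i)$ is assumed coprime to $|O|$. Here $\chi_{\varphi,\mu}=(\lambda-1)\prod_O(\lambda^{|O|}-t^{h_O})$. These factors are irreducible by coprimality, and they vanish at $(1,1)$.
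\end{enumerate}
Theorem~\ref{thm:module} also applies to closed surface groups when $r\geq1$, since $K$ is then free.
\end{remark}

\subsection{Classification of order-preserving 3-braids}
The main step is the following obstruction.

\begin{prop}\label{prop:obstruction}
Let $\beta\in B_3$ be a word in $\sigma_1$ and $\sigma_2^{-1}$ in which each of these letters occurs an odd number of times. If $\beta$ is order-preserving, then $P_\beta$ has a positive zero.
\end{prop}

Fix a $\beta$-invariant bi-order on $F$, and let $\widehat K$ be the smallest convex subgroup containing $K$. By a \emph{triple} we mean a free basis $(y_1,y_2,y_3)$ of $F$ with $\mu(y_i)=1$ for all $i$. To a triple we attach
\[
a=y_1y_2^{-1},\qquad b=y_2y_3^{-1},\qquad C=C(a)\cup C(b).
\]
Since $(y_1,a,b)$ is a basis of $F$, the group $K$ is generated by the conjugates of $a$ and $b$ by powers of $y_1$. Therefore
\begin{equation}\label{eq:hull}
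\widehat K=\bigcup_{k\in\Z}y_1^kCy_1^{-k}.
\end{equation}
As $a,b\in C$, the convex subgroup $y_i^{-1}Cy_i$ does not depend on $i$. We call the triple \emph{neutral} if this subgroup equals $C$. Otherwise it is one of the following:
\begin{align*}
\text{\emph{expanding}:}&\quad y_i^{-1}Cy_i\subsetneq C\subsetneq y_iCy_i^{-1}\quad\text{for all }i,\\
\text{\emph{contracting}:}&\quad y_iCy_i^{-1}\subsetneq C\subsetneq y_i^{-1}Cy_i\quad\text{for all }i.
\end{align*}

The neutral case is handled by the argument of Clay and Rolfsen \cite{CR12}.

\begin{lem}\label{lem:neutral}
If some triple is neutral, then $P_\beta$ has a positive zero.
\end{lem}

\begin{proof}
By \eqref{eq:hull}, $\widehat K=C(h)$ for some $h\in\{a,b\}$. This subgroup is invariant under $\beta$ and under conjugation, because $K$ is. Restricting the homomorphism of Section~\ref{subsec:convex} to $K$, we get a nonzero linear map $\ell\colon H_1(K;\R)\to\R$ and real numbers $\tau,\lambda_0>0$ such that $\ell(tw)=\tau\ell(w)$ and $\ell(\rho(\beta)w)=\lambda_0\ell(w)$ for all $w$. Applying $\ell$ to the identity $P_\beta(t,\rho(\beta))w=0$ gives $P_\beta(\tau,\lambda_0)=0$.
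\end{proof}

\begin{lem}\label{lem:type}
There cannot be both an expanding triple and a contracting triple.
\end{lem}

\begin{proof}
Let $y=y_1$, $a$, $b$ and $C$ belong to an expanding triple, and let $z$ and $D$ be the first element and the convex subgroup of a contracting one. The subgroups $D_k=z^{-k}Dz^k$ increase strictly with $k$, and their union is $\widehat K$. Choose $k$ so that $D_k$ contains the elements $a$, $b$ and $zy^{-1}$ of $K$. Then $y^{-1}D_ky=z^{-1}D_kz\supset D_k$, so $yD_ky^{-1}\subset D_k$. It follows that $D_k$ contains $y^jCy^{-j}$ for all $j\geq0$. These subgroups exhaust $\widehat K$, which contradicts $D_k\subsetneq D_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Suppose that $P_\beta$ has no positive zero. By the two lemmas, either all triples are expanding or all are contracting.

Write $\beta=s_1\cdots s_N$ with $s_j\in\{\sigma_1,\sigma_2^{-1}\}$, and extend the sequence $(s_j)$ periodically. Let $Y_j$ be the image of $(x_1,x_2,x_3)$ under $s_1\cdots s_j$. If $Y_j=(y_1,y_2,y_3)$, then $Y_{j+1}$ is $(y_1y_2y_1^{-1},y_1,y_3)$ when $s_{j+1}=\sigma_1$, and $(y_1,y_3,y_3^{-1}y_2y_3)$ when $s_{j+1}=\sigma_2^{-1}$. The pair $(a,b)$ is accordingly replaced by
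\begin{align*}
(a',b')&=(y_1a^{-1}y_1^{-1},\ ab)&&\text{at a $\sigma_1$-step},\\
(a',b')&=(ab,\ y_3^{-1}b^{-1}y_3)&&\text{at a $\sigma_2^{-1}$-step}.
\end{align*}
Every $\sigma_1$-step reverses the sign of $a$, and every $\sigma_2^{-1}$-step reverses the sign of $b$. Since $Y_{j+N}=\beta(Y_j)$, each of the two signs is reversed an even number of times in any $N$ consecutive steps.

\emph{Expanding case.} A period contains an odd number of $\sigma_2^{-1}$-steps, so some $\sigma_1$-step reverses the sign of $b$. At that step $ab$ and $b$ have opposite signs. Hence $a\ll b$ fails, and $C=C(a)$. At any $\sigma_1$-step with $C=C(a)$ we have
\[
C(b')\subset C\subsetneq y_1Cy_1^{-1}=C(a'),
\]
so that $b'\ll a'$. At any $\sigma_2^{-1}$-step with $b\ll a$ we have
\[
C(b')\subset y_3^{-1}Cy_3\subsetneq C=C(ab)=C(a'),
\]
so again $b'\ll a'$. Thus $b\ll a$ at all later times. From then on, the $\sigma_2^{-1}$-steps preserve the sign of $a$. The number of reversals of this sign in a period is then the number of $\sigma_1$-steps, which is odd. This is a contradiction.

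\emph{Contracting case.} A period contains an odd number of $\sigma_1$-steps, so some $\sigma_2^{-1}$-step reverses the sign of $a$, and there $C=C(b)$. At any $\sigma_2^{-1}$-step with $C=C(b)$ we have $C(a')\subset C\subsetneq y_3^{-1}Cy_3=C(b')$. At any $\sigma_1$-step with $a\ll b$ we have $C(a')\subset y_1Cy_1^{-1}\subsetneq C=C(b')$. Thus $a\ll b$ at all later times, and the $\sigma_1$-steps then preserve the sign of $b$. This sign is reversed an odd number of times in a period, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $(*)$ denote the condition that every irreducible factor of $P_\beta=\lambda^2-T\lambda+(-t)^e$ has a positive zero. By Theorem~\ref{thm:main}, $(*)$ implies that $\beta$ is order-preserving.

The braid $\Delta^2$ acts on $F$ as an inner automorphism, and $\rho(\Delta^2)=t^3I$. Hence none of the conditions in the theorem changes under conjugation or multiplication by $\Delta^{\pm2}$. By Murasugi's classification \cite{Mur74}, these operations reduce $\beta$ to one of the following:
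\begin{enumerate}
\item[(a)] a word with $p\geq1$ letters $\sigma_1$ and $q\geq1$ letters $\sigma_2^{-1}$;
\item[(b)] $\sigma_1^k$ with $k\in\Z$;
\item[(c)] $(\sigma_1\sigma_2)^{-1}$, $\Delta^{-1}$ or $(\sigma_1\sigma_2)^{-2}$.
\end{enumerate}
The braids in (c) are conjugate to $\sigma_1^{-k}\sigma_2^{-1}$ for $k=1,2,3$. We will use the matrices
\begin{equation}\label{eq:two}
\rho(\sigma_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad -t\,\rho(\sigma_2^{-1})=\begin{pmatrix}-t&0\\-t&1\end{pmatrix}.
\end{equation}

(1) If $\beta$ is pure, then $P_\beta(1,\lambda)=(\lambda-1)^2$. By Lemma~\ref{lem:factors}, every irreducible factor vanishes at $(1,1)$, so $(*)$ holds.

(2) Here $P_\beta(1,\lambda)=\lambda^2-1$, so $(*)$ holds if $P_\beta$ is irreducible. If $P_\beta$ is reducible, then its roots have the form $\pm t^j$ by Lemma~\ref{lem:factors}, and so $|T(-1)|\leq2$.

In case (a), $\rho_{-1}(\beta)$ is a product of the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ in which both occur. Thus $T(-1)\geq3$, and $P_\beta$ is irreducible. In case (c) we have $\beta=\Delta^{-1}$, so $T=0$ and $P_\beta=\lambda^2-t^{-3}$ is irreducible. In case (b), $k$ is odd and $T(-1)=2$. Since $\sigma_1$ sends $x_1x_2^{-1}$ to a conjugate of its inverse, so does $\sigma_1^k$. Hence $\beta$ is not order-preserving in this case.

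(3) Here $e$ is even. The polynomial $P_\beta$ is irreducible, because $P_\beta(1,\lambda)=\lambda^2+\lambda+1$ has no real root. For $\tau>0$ the roots of $P_\beta(\tau,\lambda)$ have product $\tau^e>0$, so one of them is positive exactly when $T(\tau)\geq2\tau^{e/2}$. The condition in (3) is therefore equivalent to $(*)$.

Suppose that $\beta$ is order-preserving. Up to conjugation by $x_1$, the braid $\sigma_1\sigma_2$ permutes $x_1,x_2,x_3$ cyclically. Neither it nor its square can preserve a bi-order, so we are in case (a), with $p\equiv q\pmod2$. If $p$ and $q$ are odd, then $(*)$ follows from Proposition~\ref{prop:obstruction}. Suppose that they are even, which is the case treated in \cite{JL25}. At $t=0$, both matrices in \eqref{eq:two} are upper triangular with diagonal $(0,1)$. Hence $T=(-t)^{-q}(1+O(t))$. Since $e=p-q$, we get $\tau^{-e/2}T(\tau)\to+\infty$ as $\tau\to0^+$, and $(*)$ holds.
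\end{proof}

\subsection{Order-preserving $n$-braids with one cycle}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Write the braid as $\beta=\sigma_1^{k_1}\cdots\sigma_{n-1}^{k_{n-1}}$. We compute $P_\beta$ in the way one computes the characteristic polynomial of a Coxeter element. By \eqref{eq:burau}, $\rho(\sigma_i^{k_i})=I-c_iv_i\otimes f_i$, where $c_1=c_2=c:=1-t+t^2$ and $c_i=1$ for $i\geq3$. Let $A$ be the matrix with entries $c_if_i(v_j)$, and let $U$ be its strictly upper triangular part. The $i$th factor of $\rho(\beta)$ changes only the $i$th coordinate, and the factors act in order of decreasing $i$. This gives $(I+U)\rho(\beta)=I+U-A$, and hence
\[
P_\beta=\det\bigl((\lambda-1)(I+U)+A\bigr).
\]
The matrix on the right is tridiagonal. Its $i$th row has the entries $-tc_i$, $\lambda+t^{k_i}$ and $-\lambda c_i$ in columns $i-1$, $i$ and $i+1$. For $j\leq n-3$, its lower right $j\times j$ minor is $h_j=\sum_{i=0}^j\lambda^it^{j-i}$, since $h_j=(\lambda+t)h_{j-1}-\lambda th_{j-2}$, where $h_{-1}=0$. Expanding along the first two rows, we find
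\[
P_\beta=\bigl((\lambda+t^3)^2-\lambda tc^2\bigr)h_{n-3}-\lambda tc(\lambda+t^3)h_{n-4}.
\]

Put $m=n-2$ and $[j]=1+z+\dots+z^{j-1}$, with $[0]=0$. Then
\[
Q(t,z):=t^{1-n}P_\beta(t,tz)=\bigl((z+t^2)^2-zc^2\bigr)[m]-zc(z+t^2)[m-1].
\]
This polynomial lies in $\R[t][z]$ and is monic in $z$. It satisfies
\[
Q(t,0)=t^4,\qquad Q(1,1)=n,\qquad Q(0,z)=zg(z),
\]
where $g(z)=z^m-z^{m-1}-\dots-z-1$. Since $g(0)=-1$, the polynomial $Q$ is negative at some point with positive coordinates. As $Q(1,1)>0$, it has a positive zero, and so does $P_\beta$. By Theorem~\ref{thm:main}, it now suffices to show that $Q$ is irreducible.

We need the well-known fact that, for $m\geq2$, exactly $m-1$ roots of $g$ lie in the open unit disk. Indeed, Rouch\'e's theorem on circles of radius slightly greater than $1$ shows that $(z-1)g(z)=z^{m+1}-2z^m+1$ has $m$ roots in the closed disk. A root on the unit circle satisfies $|z^{m+1}+1|=2$, which forces $z^{m+1}=1$ and then $z^m=1$. So it equals $1$, and $g(1)\neq0$. The product of all the roots of $g$ is $\pm1$. It follows that no nonempty proper subcollection of them has product $\pm1$, since either it or its complement lies in the open disk. This last statement is vacuously true for $m=1$.

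Suppose that $Q$ is reducible. By Lemma~\ref{lem:factors} and Gauss's lemma, $Q=Q_1Q_2$, where $Q_1,Q_2\in\R[t][z]$ are monic of positive degree in $z$ and have constant terms of the form $\pm t^j$. Since $0$ is a simple root of $zg(z)$, we may assume that $Q_2(0,0)\neq0$. Then $Q_2(t,0)=\pm1$ and $Q_2(0,z)$ divides $g$. By the previous paragraph, $Q_2(0,z)=g$. Therefore $Q_2(t,0)=-1$ and $Q_1=z-t^4$, which contradicts $Q(1,1)=n$.
\end{proof}

\section{Random braids}\label{sec:random}

Throughout this section $n\geq3$ and $d=n-1$. We will show that, with probability tending to one, $P_{w_L}$ is irreducible and has a positive zero. Both statements rest on a density property of real specializations of $\rho$.

\subsection{Density of real specializations}
Let $B_n'$ be the commutator subgroup of $B_n$, which consists of the braids of exponent sum zero. The equation $2\cos\theta(\tau)=1-\tau-\tau^{-1}$ defines an analytic bijection
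\[
\theta\colon\bigl(1,\tfrac{3+\sqrt5}{2}\bigr)\to\bigl(\tfrac{2\pi}{3},\pi\bigr).
\]
Call parameters $\tau_1,\dots,\tau_N$ in its domain \emph{independent} if $\pi,\theta(\tau_1),\dots,\theta(\tau_N)$ are linearly independent over $\Q$. Such parameters exist for every $N$.

There is also an independent pair of the form $\tau,\tau^2$. Otherwise, one nontrivial rational relation $k_1\theta(\tau)+k_2\theta(\tau^2)+k_3\pi=0$ would hold for uncountably many $\tau\in(1,\frac{1+\sqrt5}{2})$, and hence for all of them. Near the right endpoint the derivative of $\theta(\tau^2)$ is unbounded, while that of $\theta(\tau)$ is bounded. So $k_2=0$, and then $k_1=k_3=0$.

\begin{lem}\label{lem:dense}
If $\tau_1,\dots,\tau_N$ are independent, then the image of $B_n'$ under $(\rho_{\tau_1},\dots,\rho_{\tau_N})$ is dense in $\SL_d(\R)^N$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\SL_d(\R)^N$ be the closure of the image. By \eqref{eq:burau}, the matrix $(f_i(v_j))_{i,j\leq k}$ has determinant $1+t+\dots+t^k$, which is nonzero for $t>0$. So at each $\tau_j$ the $f_i$ form a basis of the dual of $\R^d$, and
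\[
\R^d=\langle v_1,v_2\rangle\oplus(\ker f_1\cap\ker f_2).
\]
The matrix $\rho_{\tau_j}(\sigma_1\sigma_2^{-1})$ is the identity on the second summand, and on the first it is conjugate to the rotation by $\theta(\tau_j)$. By Kronecker's theorem, $\Gamma$ contains a product of $N$ circles, one in each factor.

Fix $j$ and put $\tau=\tau_j$. The Lie algebra of $\Gamma$ meets the $j$th summand $\mathfrak{sl}_d(\R)$ in a nonzero subspace $\mathfrak h$. Since $B_n'$ is normal, $\mathfrak h$ is invariant under $\operatorname{Ad}\rho_\tau(\sigma_i)$ for all $i$. Let $p_i$ be the projection $(1+\tau)^{-1}v_i\otimes f_i$, so that $\rho_\tau(\sigma_i)=-\tau p_i+(I-p_i)$. On the eigenspaces of $\operatorname{ad}p_i$ with eigenvalues $1,0,-1$, the operator $\operatorname{Ad}\rho_\tau(\sigma_i)$ acts by the distinct scalars $-\tau,1,-\tau^{-1}$. Thus $\operatorname{ad}p_i$ is a polynomial in $\operatorname{Ad}\rho_\tau(\sigma_i)$, and the normalizer $\mathfrak n$ of $\mathfrak h$ in $\mathfrak{gl}_d(\R)$ contains every $p_i$.

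Being invariant under $\operatorname{ad}p_i$, the algebra $\mathfrak n$ contains the eigencomponent $p_iX(I-p_i)$ of each $X\in\mathfrak n$. If $X=v_l\otimes f_k$ and $|i-l|=1$, this component is a nonzero multiple of $v_i\otimes f_k-f_k(v_i)p_i$. Starting from $v_k\otimes f_k\in\mathfrak n$, we get $v_i\otimes f_k\in\mathfrak n$ for all $i$ and $k$ by induction on $|i-k|$. So $\mathfrak n=\mathfrak{gl}_d(\R)$, and $\mathfrak h$ is a nonzero ideal of the simple algebra $\mathfrak{sl}_d(\R)$. Hence $\Gamma$ contains each factor $\SL_d(\R)$.
\end{proof}

Let $\eta=\nu*\nu$. Its support is symmetric and generates a subgroup of index at most two, which contains $B_n'$. We have
\begin{equation}\label{eq:tv}
\|\eta*\nu^{*L}-\nu^{*L}\|_1\to0\qquad\text{as }L\to\infty.
\end{equation}
Indeed, $\eta$ charges the identity, so $\eta=\epsilon\delta_1+(1-\epsilon)\eta'$ for some probability measure $\eta'$ and some $0<\epsilon<1$. For $k=\lfloor L/2\rfloor$, the norm in \eqref{eq:tv} is then at most the $\ell^1$ distance between the binomial laws with $k$ and $k+1$ trials and parameter $\epsilon$. This distance tends to zero. A measure $m$ on a space with a $B_n$-action will be called \emph{stationary} if $m=\sum_g\eta(g)g_*m$.

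\subsection{Irreducibility}
The proof of the next statement adapts the maximal mass argument of Furstenberg \cite{Fur63}.

\begin{prop}\label{prop:irreducible}
The probability that $P_{w_L}$ is reducible tends to zero.
\end{prop}

\begin{proof}
Choose an independent pair $\tau,\tau^2$, and let $R=(\rho_\tau,\rho_{\tau^2})$. Let $Z\subset\GL_d(\CC)^2$ be the set of pairs $(A,B)$ such that $(\bigwedge^kA)^4$ and $(\bigwedge^kB)^2$ have a common eigenvalue for some $0<k<d$. It is Zariski closed, being defined by a product of resultants.

If $P_\beta$ is reducible, then by Lemma~\ref{lem:factors} it has a monic factor of some degree $0<k<d$ with constant term $\pm t^j$. In that case $R(\beta)\in Z$, with common eigenvalue $\tau^{4j}$. On the other hand, $Z$ contains no coset of $\SL_d(\CC)^2$. To see this, fix $B$ and $\det A$, and choose a diagonal $A$ for which the product of each nonempty proper subcollection of the diagonal entries avoids the finitely many values excluded by $B$.

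Suppose that the proposition fails. Taking a limit along a suitable nonprincipal ultrafilter, we obtain a finitely additive probability measure $m(Y)=\lim\Pr(R(w_L)\in Y)$ on the subsets of $\GL_d(\CC)^2$ with $m(Z)>0$. By \eqref{eq:tv}, it is stationary for left multiplication.

Consider the irreducible closed sets of positive mass that lie in some left translate of $Z$, and let $\mathcal Y$ consist of those of least dimension. Two distinct members of $\mathcal Y$ meet in a set of mass zero, so any finitely many of them have total mass at most one. Hence the largest mass in $\mathcal Y$ is attained, and by only finitely many members. Stationarity forces the support of $\eta$ to permute these members. Their union is therefore invariant under $R(B_n')$, and so under its Zariski closure, which is $\SL_d(\CC)^2$ by Lemma~\ref{lem:dense}. This group is connected, so it preserves each of these members. Thus a translate of $Z$, and hence $Z$ itself, contains a coset of $\SL_d(\CC)^2$. This is a contradiction.
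\end{proof}

\subsection{Positive zeros}
We use the following results of Furstenberg and of Guivarc'h and Raugi; see \cite[Part A, Chapter III, \S\S2--3]{BL85}. Let $M_L=g_L\cdots g_1$, where the $g_i\in\GL_d(\R)$ are independent with a common finitely supported law. Assume that the semigroup generated by the support preserves no finite union of nonzero proper subspaces, and that it contains a sequence $A_k$ for which $A_k/\|A_k\|$ converges to a matrix of rank one. Then:
\begin{enumerate}
\item[(R1)] the second singular value of $M_L/\|M_L\|$ tends to zero almost surely;
\item[(R2)] for each $x\neq0$, almost surely $\sup_L\|M_L\|/|M_Lx|<\infty$;
\item[(R3)] a probability measure on projective space that is stationary for this law gives mass zero to each hyperplane.
\end{enumerate}

Fix independent parameters $\tau_1,\dots,\tau_N$. By Lemma~\ref{lem:dense}, the assumptions hold for the images of $\nu$ and $\eta$ under each $\rho_{\tau_j}$. Let $\Sigma$ be the product of $N$ copies of the unit sphere of $\R^d$. The group $B_n$ acts on the $j$th copy by applying $\rho_{\tau_j}$ and rescaling.

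\begin{lem}\label{lem:unique}
There is exactly one stationary probability measure $\kappa$ on $\Sigma$. It is invariant under changing the sign of any of the $N$ components.
\end{lem}

\begin{proof}
Existence follows from compactness. For a continuous function $f$ on $\Sigma$, put $\mathcal Pf(x)=\sum_g\eta(g)f(gx)$. For unit vectors $x,y$ and an invertible matrix $M$,
\[
\left|\frac{Mx}{|Mx|}-\frac{My}{|My|}\right|\leq\frac{2\|M\|}{|Mx|}\,|x-y|.
\]
By (R2) and dominated convergence, the functions $\mathcal P^Lf$ are therefore equicontinuous at every point. A subsequence of their Ces\`aro averages then converges uniformly to a continuous function $h$ with $\mathcal Ph=h$. The set on which $h$ is maximal is closed and invariant under the support of $\eta$. By Lemma~\ref{lem:dense} it is all of $\Sigma$, so $h$ is constant. The integral of $f$ against any stationary probability measure equals this constant, which proves uniqueness. Sign changes commute with the action, so they preserve $\kappa$.
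\end{proof}

\begin{prop}\label{prop:zero}
The probability that $P_{w_L}$ has a positive zero tends to one.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the compact space of $N$-tuples of real $d\times d$ matrices of norm one. The group $B_n$ acts on $\mathcal X$ through the $\rho_{\tau_j}$, by left multiplication and rescaling. Let $m_L$ be the law of the image of $(I,\dots,I)$ under $w_L$, and let $m$ be any weak limit point of the $m_L$. By \eqref{eq:tv}, $m$ is stationary. By (R1), it is carried by the tuples of matrices of rank one.

Choose a Borel set $\Omega$ of unit vectors containing exactly one vector from each antipodal pair. A tuple of rank one matrices in $\mathcal X$ is uniquely of the form $(x_jy_j^{\top})_j$ with $x\in\Sigma$ and $y\in\Omega^N$, and $B_n$ acts on $x$ alone. For each Borel set $E\subset\Omega^N$, the measure $m(\,\cdot\times E)$ on $\Sigma$ is stationary, so it is a multiple of $\kappa$. Thus $x$ and $y$ are independent under $m$, and $x$ has law $\kappa$. By (R3) and Lemma~\ref{lem:unique}, the numbers $y_j^\top x_j$ are almost surely nonzero, and their $2^N$ sign patterns are equally likely.

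When nonzero, $y_j^\top x_j$ is a simple eigenvalue of $x_jy_j^\top$. Let $\mathcal O\subset\mathcal X$ be the open set of tuples in which some matrix has a simple positive eigenvalue. We have shown that $m(\mathcal O)\geq1-2^{-N}$ for every limit point $m$, so $\liminf_Lm_L(\mathcal O)\geq1-2^{-N}$. A positive eigenvalue of $\rho_{\tau_j}(w_L)$ gives a positive zero of $P_{w_L}$. Since $N$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Combine Propositions~\ref{prop:irreducible} and~\ref{prop:zero} with Theorem~\ref{thm:main}.
\end{proof}

\section{Final remarks}\label{sec:final}

The conjecture in \cite[\S6]{JL25} predicts that $\rho(\beta)$ has a positive eigenvalue in $\E$ whenever $\beta$ is order-preserving. Let $\gamma=\sigma_1\sigma_2^{-1}$. We saw in Section~\ref{subsec:five} that for odd $m$ both eigenvalues of $\rho(\gamma^m)$ are negative in $\E$. The pure braid $\gamma^3$ is therefore already a counterexample.

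Excluding pure braids does not repair the conjecture. For any odd $m\geq3$ there is a real $\tau\geq1$ with $1-\tau-\tau^{-1}=2\cos\frac{(m-1)\pi}{m}$, and then $P_{\gamma^m}(\tau,\lambda)=(\lambda-1)^2$. By Lemma~\ref{lem:factors} and Theorem~\ref{thm:main}, $\gamma^m$ is order-preserving. Its permutation is a 3-cycle whenever $3\nmid m$.

Admissibility of $P_\beta$ is exactly the condition for $H_1(K;\R)$ to have an order invariant under $t$ and $\rho(\beta)$. We have proved that it is sufficient. Conversely, if a positive polynomial $s$ shares a factor with $P_\beta$, then the matrix $s(t,\rho(\beta))$ is singular, and a nonzero vector in its kernel can be given no sign. For general automorphisms of free groups, however, the hypothesis of Theorem~\ref{thm:main} is not necessary. Linnell, Rhemtulla and Rolfsen \cite{LRR08} obtain order-preserving automorphisms whose characteristic polynomials on the abelianization are irreducible over $\Q$ and have negative roots.

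For braids on four or more strands we have not proved a converse. We propose the following as a substitute for the conjecture.

\begin{quest}
If $\beta\in B_n$ is order-preserving, must some irreducible factor of $P_\beta$ be admissible?
\end{quest}

The answer is yes for $n=3$ by Theorem~\ref{thm:three}. It is also yes when the permutation of $\beta$ has more than one cycle, since then $P_\beta(1,1)=0$.

\end{document}
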